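\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\WG}{\mathsf W}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
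\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diag}{diag}

\title[Curious Lefschetz property with coefficients]{Curious Lefschetz property of character varieties with integral and modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a generic character variety of dimension $2m$ for a connected reductive group with Weyl group $\WG$. We show that the weight filtration of $X$ equals the coniveau filtration, which is defined for any coefficients. Over any ring in which $2|\WG|$ is invertible, the associated graded of the cohomology is a representation of the group scheme $\SL_2$. It therefore satisfies curious Poincar\'e duality, torsion included. It satisfies curious hard Lefschetz exactly when $m!$ is invertible. In genus at least two it follows, for every reductive group, that curious hard Lefschetz holds in characteristic $p$ if and only if $p>m$. The $\SL_2$-action and the Lefschetz isomorphisms extend to modular intersection cohomology for generic non-semisimple conjugacy classes. In characteristic zero the Lefschetz property is due to Mellit for $\GL_n$ and to Su in general.
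\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Character varieties}
Let $G\neq1$ be a connected complex reductive group. Fix a Borel subgroup $B=TU$. Let $N$ be the normalizer of the maximal torus $T$, and let $\WG=N/T$. We write $\bar G,\bar B,\bar T$ for the quotients by the center of $G$.

Fix $g\geq0$, $k\geq1$ and elements $t_1,\ldots,t_k\in T$ with conjugacy classes $C_1,\ldots,C_k$. Throughout the paper this tuple is \emph{generic}:
\begin{enumerate}
\item the product $t_1\cdots t_k$ lies in $[G,G]$;
\item if $L\supset T$ is a proper Levi subgroup and $w_1,\ldots,w_k\in\WG$, then $w_1(t_1)\cdots w_k(t_k)\notin[L,L]$.
\end{enumerate}
The \emph{character variety} $X$ is the quotient stack by $\bar G$ of the variety of solutions of
\begin{equation}\label{eq:relation}
[a_1,b_1]\cdots[a_g,b_g]\,M_1\cdots M_k=1\qquad(a_i,b_i\in G,\ M_i\in C_i).
\end{equation}
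We assume that it is non-empty. It is a smooth Deligne--Mumford stack of dimension
\[
2m=2g\dim G+\sum_i\dim C_i-2\dim\bar G,
\]
and it carries Goldman's symplectic form $\Omega$. For $G=\GL_n$ it is the smooth affine variety of \cite{HLRV}. The twisted $\GL_n$- and $\SL_n$-character varieties of closed surfaces arise for $k=1$ and $t_1$ central.

\subsection{Cohomology}
A class $\omega\in H^2(X)$ has the \emph{curious Lefschetz property} if the maps
\begin{equation}\label{eq:CHL}
\omega^i:\Gr^W_{2m-2i}H^j(X)\longrightarrow\Gr^W_{2m+2i}H^{j+2i}(X)
\end{equation}
are bijective for all $i\geq0$ and $j\in\BZ$. For $\GL_n$ and complex coefficients, this property was conjectured in \cite{HRV,HLRV}. Mellit \cite{Me} proved it, in the Poincar\'e dual form with compact supports. His theorem is an ingredient in the proofs of the $P=W$ conjecture \cite{MS,HMMS}. Su \cite{Su} has recently extended curious hard Lefschetz and $P=W$ to generic character varieties of all reductive groups, with rational coefficients.

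These theorems compare vector spaces in characteristic zero. They give no information on the torsion, or on the primes at which \eqref{eq:CHL} fails to be an isomorphism of lattices. Some failure is unavoidable. On the symplectic torus $(\BC^*)^{2m}$, the class $\omega^m$ is $m!$ times a generator. We will see that, away from the primes dividing $2|\WG|$, character varieties have exactly the same bad primes as this torus.

\subsection{Coefficients}
For a smooth variety or quotient stack $V$ and a commutative ring $R$, put
\begin{equation}\label{eq:W}
W_{2d}H^j(V,R)=\{\text{classes supported in codimension}\geq j-d\}
\end{equation}
and $\Gr^W_{2d}=W_{2d}/W_{2d-2}$. This is the coniveau filtration with a new numbering. For an arbitrary $V$ it differs from Deligne's weight filtration, but we will prove that the two agree on $H^*(X,\BQ)$. Corollary \ref{cor:lattice} below uses only Deligne's filtration.

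Set
\[
R_0=\BZ\Big[\frac1{2|\WG|}\Big],\qquad\Lambda=X_*(T)\otimes R_0.
\]
The module $\Lambda$ is the direct sum of its $\WG$-invariants and the coroot lattices of the simple factors, tensored with $R_0$. The standard forms on these lattices have discriminants invertible in $R_0$. So we can fix a perfect $\WG$-invariant symmetric form $\kappa$ on $\Lambda$, such as the trace form for $\GL_n$. It extends to an invariant form on the Lie algebra $\mathfrak g$, which we use to normalize $\Omega$. We denote by $[\Omega]$ the de Rham class divided by $(2\pi\sqrt{-1})^2$.

\subsection{Cell decompositions}
We begin with Mellit's method. After a flag is added at each puncture, an affine bundle over the character variety decomposes into cells, each of which fibers in affine spaces over a symplectic torus, up to a finite group. Decompositions for general $G$ are due to de Amorin and Su; see \cite{Su}, where the form on each torus is identified with a cup product. Since we need to control lattices and stabilizers, we construct the decomposition again in Section \ref{sec:cells}, in terms of chains of flags.

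The Lefschetz property passes from the cells to their union by the five lemma \cite{LS,Me}. This is not enough for our purposes. Adding flags raises the dimension, so it would give the wrong range of primes. It also says nothing for small primes, where the property is already false on the cells.

We therefore glue a different structure. The cohomology of a unimodular symplectic torus is a representation of $\SL_2$ over $\BZ$, and this representation is determined by the divided powers of the form. In Section \ref{sec:divided} we realize these divided powers by global classes with coefficients in $R_0$, using Chern classes of virtual bundles. The model is the formula $c_s=\theta^s/s!$ for Picard bundles on a Jacobian. The representations attached to the cells then glue, and the global classes force the coniveau spectral sequence to degenerate. The flags are removed before any factorial is inverted.

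\subsection{Main results}
\begin{thm}\label{thm:SL2}
On $H^*(X,\BQ)$ the filtration \eqref{eq:W} is Deligne's weight filtration. There are classes $\omega_s\in H^{2s}(X,R_0)$, $s\geq0$, equal to $[\Omega]^s/s!$ in $\Gr^W_{4s}H^{2s}(X,\BC)$, with the following property. For every $R_0$-algebra $R$ and every $q$, the group scheme $\SL_2$ acts on
\[
\bigoplus_d\Gr^W_{2d}H^{d+q}(X,R),
\]
the summand with index $d$ has weight $d-m$, and $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ acts by $\sum_sz^s\omega_s$. In particular, curious Poincar\'e duality holds over $R$:
\[
\Gr^W_{2m-2i}H^j(X,R)\cong\Gr^W_{2m+2i}H^{j+2i}(X,R).
\]
\end{thm}

The ring $R_0$ is independent of the surface and the conjugacy classes. For $E_8$, for instance, it is $\BZ[1/210]$. Put $\omega=\omega_1$.

\begin{thm}[Curious hard Lefschetz over a ring]\label{thm:HL}
Let $R$ be an $R_0$-algebra. The map \eqref{eq:CHL} with coefficients in $R$ is bijective if all primes $p\leq m-j/2$ are invertible in $R$. The class $\omega$ has the curious Lefschetz property over $R$ if and only if $m!$ is invertible in $R$.
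\end{thm}

\begin{cor}\label{cor:lattice}
Let $\mathsf L^j$ be the image of $H^j(X,R_0[1/m!])$ in $H^j(X,\BQ)$, with the filtration induced by Deligne's weight filtration. Then
\[
\omega^i:\Gr^W_{2m-2i}\mathsf L^j\to\Gr^W_{2m+2i}\mathsf L^{j+2i}
\]
is an isomorphism of lattices for all $i\geq0$ and all $j$.
\end{cor}

In genus at least two, this settles the question in every characteristic.

\begin{thm}\label{thm:sharp}
Suppose $g\geq2$, or more generally that no prime factor of $2|\WG|$ exceeds $m$. Let $\BF$ be a field of characteristic $p>0$. Then $H^2(X,\BF)$ contains a class with the curious Lefschetz property if and only if $p>m$.
\end{thm}

The hypothesis also holds for $\GL_n$ when $g=1$ and $m\geq2$, because then $m\geq n$. It cannot be dropped: for every prime $p$ there is a counterexample with $G=\PGL_p$, $g=1$ and $m=p-1$ (Example \ref{ex:PGL}).

The conjugacy classes need not be semisimple.

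\begin{thm}\label{thm:IH}
Let $C_1,\ldots,C_k$ be arbitrary conjugacy classes with semisimple parts $t_1,\ldots,t_k$, and define $X$ using their Zariski closures. Let $\BF$ be a field in which $2|\WG|$ is invertible. Then $IH^*(X,\BF)$ has a canonical filtration $W$. It is the weight filtration if $\BF=\BQ$, and it is \eqref{eq:W} if the classes are semisimple. Its associated graded carries an action of $\SL_2$ as in Theorem \ref{thm:SL2}, and $\omega$ has the curious Lefschetz property if $m!\neq0$ in $\BF$.
\end{thm}

We do not treat non-generic tuples. In genus $0$ and $1$ we also do not decide, for a given $X$, what happens at the primes $p>m$ dividing $2|\WG|$.

\section{Generalities}
\subsection{Coniveau}\label{ssec:coniveau}
For a smooth equidimensional complex variety $V$, the filtration \eqref{eq:W} comes from the spectral sequence
\[
E_1^{q,d}=\bigoplus_{\operatorname{codim}x=q}H^{d-q}(\BC(x),R)(-q)\ \Longrightarrow\ H^{q+d}(V,R).
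\]
Here the cohomology of $\BC(x)$ is the limit over the open subsets of the closure of $x$. Write $A^{q,d}(V)=E_2^{q,d}$. This group vanishes for $d<q$. By Bloch and Ogus \cite{BO}, it equals $H^q(V,\CH^d)$, where $\CH^d$ is the Zariski sheaf associated with $H^d(-,R)$. We need the following standard facts.
\begin{enumerate}
\item From $E_2$ on, this is the Leray spectral sequence for the map from the classical to the Zariski topology \cite{BO,Pa}. Hence pullbacks preserve $W$.
\item The ring $H^{\mathrm{even}}(V,R_0)$ acts on the spectral sequence. A class vanishing on a dense open subset acts by zero on $A(V)$. For $R=\BQ$ the spectral sequence is one of inductive limits of mixed Hodge structures.
\item If $Z\subset V$ is smooth and closed of codimension $c$, the short exact sequence of $E_1$-terms gives an $H^{\mathrm{even}}(V,R_0)$-linear long exact sequence
\begin{equation}\label{eq:loc}
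\cdots\to A^{q-c,d-c}(Z)\to A^{q,d}(V)\to A^{q,d}(V\setminus Z)\to A^{q-c+1,d-c}(Z)\to\cdots.
\end{equation}
\item An \emph{affine bundle}, meaning a Zariski locally trivial fibration in affine spaces, induces an isomorphism on $A$ \cite{Ro}. By Mayer--Vietoris, so does a map which Zariski locally on the base is a composition of affine bundles.
\item For a torus $S$ we have $A^{0,d}(S)=H^d(S,R)$, and $A^{q,d}(S)=0$ for $q>0$. This follows from (3) and (4).
\end{enumerate}

For a quotient stack $[V/H]$ we use Totaro's approximations $(V\times\CE)/H$, where $\CE$ is an open subset of a representation, with free action and with complement of large codimension \cite{To}. By (3) and (4), all the groups and filtrations in a given range of degrees are independent of $\CE$. If $\Gamma$ is a finite group of order invertible in $R$, the transfer for $\CE\to\CE/\Gamma$ gives $A(V\times B\Gamma)=A(V)$.

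\subsection{An operator with divided powers}
\begin{defn}
A \emph{divided module} is a graded $R$-module $M=\bigoplus M_i$, with finitely many non-zero $M_i$, together with operators $\ee_s:M_i\to M_{i+2s}$ satisfying $\ee_0=1$ and $\ee_s\ee_{s'}=\binom{s+s'}s\ee_{s+s'}$. It is thus a representation of the upper triangular subgroup scheme of $\SL_2$. We call it an \emph{$\SL_2$-module} if this representation extends to $\SL_2$.
\end{defn}

Part (1) of the next lemma is a case of the theorem on restriction to a Borel subgroup in \cite{CPSK}.

\begin{lem}\label{lem:category}
\begin{enumerate}
\item The extension to $\SL_2$ is unique. Inside the category of divided modules, $\SL_2$-modules are closed under kernels, cokernels and extensions.
\item A map between $\SL_2$-modules which commutes with all $\ee_s$ and lowers the grading by $a>0$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
A divided module $M$ defines an equivariant quasi-coherent sheaf $\CL(M)$ on $\BP^1_\BZ$, and the functor $\CL$ is exact. The group $\SL_2$ acts on $H^0(\CL(M))$. Evaluation at the base point is a natural map $H^0(\CL(M))\to M$, equivariant for the triangular subgroup.

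If $M$ is an $\SL_2$-module, then $\CL(M)=M\otimes\CO$. So evaluation is an isomorphism of $\SL_2$-modules, and $H^1(\CL(M))=0$. It follows that the extension is unique and that all morphisms are $\SL_2$-equivariant, which settles kernels and cokernels. For an extension of two $\SL_2$-modules, evaluation is bijective by the long exact cohomology sequence.

A map as in (2) is a morphism $M\to M''$, where $M''$ is an $\SL_2$-module $M'$ with its grading raised by $a$. It factors through $H^0(\CL(M''))=H^0(M'\otimes\CO(-a))=0$.
\end{proof}

In particular, a direct summand of an $\SL_2$-module is an $\SL_2$-module. In any $\SL_2$-module the Weyl element identifies $M_{-i}$ with $M_i$.

\begin{lem}\label{lem:HL}
Let $M$ be an $\SL_2$-module with weights in $[-n,n]$, and let $\ee=\ee_1$.
\begin{enumerate}
\item The map $\ee^i:M_{-i}\to M_i$ is bijective if all primes $p\leq(n+i)/2$ are invertible in $R$.
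\item The map $\ee^n:M_{-n}\to M_n$ is $n!$ times an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ff$ be the lowering operator, and let $z=\ee\ff$ on $M_{-i}$. The commutation relations give the following identities on $M_{-i}$:
\[
\ee^a\ff^a=\prod_{s=0}^{a-1}\big(z-s(i+s+1)\big),\qquad
\ff^i\ee^i=\prod_{r=1}^i\big(z+r(i+1-r)\big).
\]
Since $\ff^aM_{-i}=0$ for $i+2a>n$, the operator $z$ is killed by the monic polynomial with roots $s(i+s+1)$, $0\leq s\leq(n-i)/2$. At such a root the second product equals
\[
\prod_{r=1}^i(s+r)(s+i+1-r)=\big((s+i)!/s!\big)^2,
\]
which is a unit. So $\ff^i\ee^i$ is invertible on $M_{-i}$. By symmetry $\ee^i\ff^i$ is invertible on $M_i$, and (1) follows. For (2), we have $\ee^n=n!\,\ee_n$, and on the lowest weight space $M_{-n}$ the operator $\ee_n$ agrees with the Weyl element up to sign.
\end{proof}

\subsection{Gluing}
A \emph{cell decomposition} is a finite partition into locally closed pieces, which can be ordered so that each initial union is open. The degeneration argument below is a divided power version of Deligne's criterion \cite{De}.

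\begin{prop}\label{prop:glue}
Let $V$ be a smooth quotient stack with a cell decomposition into smooth substacks. Let $n\in\BZ$ and $\omega_s\in H^{2s}(V,R_0)$ for $s\geq0$. Suppose that every connected component $Z$ of a cell has a map to a torus $S_0$ such that:
\begin{enumerate}
\item $A(S_0)\to A(Z)$ is bijective for every $R_0$-algebra of coefficients;
\item $\dim S_0+2\operatorname{codim}Z=2n$;
\item $\omega_s|_Z$ is the pullback of $\eta^s/s!$, where $\eta\in H^2(S_0,R_0)$ is a perfect alternating form on $X_*(S_0)\otimes R_0$.
\end{enumerate}
Then for all $q$ and all $R_0$-algebras $R$, the sum $\bigoplus_d\Gr^W_{2d}H^{d+q}(V,R)$, graded by $d-n$, is an $\SL_2$-module with $\ee_s=\omega_s$. For $R=\BQ$ the filtration $W$ is Deligne's weight filtration.
\end{prop}
\begin{proof}
The $\omega_s$ satisfy the divided power relations on the open cells. Hence they satisfy them as operators on $A(V')$ for each open $V'\subset V$.

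Choose a symplectic basis for $\eta$ over the principal ideal domain $R_0$. It expresses $H^*(S_0,R)$ as a tensor product of exterior algebras on two generators. Each factor is the sum of the standard representation and two trivial ones. So $H^*(S_0,R)$, with the grading centered at $\frac12\dim S_0$, is an $\SL_2$-module. By (2), the shift in \eqref{eq:loc} moves this center to $d=n$. Adding the cells one at a time and applying Lemma \ref{lem:category}(1), we find that $\bigoplus_dA^{q,d}(V)$ is an $\SL_2$-module for each $q$.

For $r\geq2$, the differential $E_r^{q,d}\to E_r^{q+r,d-r+1}$ lowers $d$. It commutes with the $\omega_s$, because these are global classes. By Lemma \ref{lem:category}(2) and induction on $r$, it vanishes. Therefore $A^{q,d}(V)=\Gr^W_{2d}H^{q+d}(V,R)$.

For $R=\BQ$, the same induction over the cells shows that $A^{q,d}(V)$ has Hodge type $(d,d)$. This identifies $W$ with the weight filtration.
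\end{proof}

\section{Differential forms and character varieties}
\subsection{Three versions of the character variety}\label{ssec:versions}
Let $\CN_i\subset G$ be the closed subset of elements with semisimple part conjugate to $t_i$, and let
\[
\tilde C_i=\{(xB,M)\in G/B\times G:\ x^{-1}Mx\in t_iU\}.
\]
Replacing $C_i$ in \eqref{eq:relation} by $\CN_i$ or by $\tilde C_i$, we obtain stacks $X_\sing$ and $\tilde X$. There is a closed embedding $X\subset X_\sing$ and a proper map $\varpi:\tilde X\to X_\sing$.

No tuple in $X_\sing$ lies in a proper parabolic subgroup, since its projection to the abelianized Levi quotient would violate genericity. The centralizer in $G$ of a non-zero element of $[\mathfrak g,\mathfrak g]$ does lie in a proper parabolic subgroup. So all stabilizers in $\bar G$ are finite. For fixed $M_i$, the differential of
\[
(a_i,b_i,x_i)\mapsto\prod[a_i,b_i]\prod x_iM_ix_i^{-1}\in[G,G]
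\]
has cokernel dual to the centralizer of the tuple in $[\mathfrak g,\mathfrak g]$. It is therefore surjective at every solution, and the map
\begin{equation}\label{eq:smooth}
X_\sing\to\prod_i[\CN_i/\bar G]
\end{equation}
is smooth. By base change $X$ and $\tilde X$ are smooth. With $\nu=\dim U$, we have $\dim\tilde X=2\tilde m$, where
\begin{equation}\label{eq:mtilde}
\tilde m=g\dim T-\dim\bar T+(2g+k-2)\nu.
\end{equation}

\subsection{A central extension}
In this section and the next, $\kappa$ may be degenerate. Let $K$ be the function field of a complex variety. For $f,h\in G(K)$ put
\[
(f|h)=\tfrac12\kappa(f^{-1}df\wedge dh\,h^{-1})\in\Omega^2_K.
\]
Apart from the factor $\frac12$, this is the $2$-cocycle of \cite[\S3.3]{Me}. It defines a central extension $\hat G=G(K)\times\Omega^2_K$ with product
\[
(f,\eta)(h,\eta')=\big(fh,\ \eta+\eta'+(f|h)\big).
\]
This is a de Rham analogue of Matsumoto's extension by $K_2$. Write $\hat f=(f,0)$, and denote by $(f_1|\cdots|f_n)$ the second component of $\hat f_1\cdots\hat f_n$.

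For each root $\beta$ fix a root homomorphism $\SL_2\to G$. Let $x_\beta(z)$ and $r_\beta(z)$ be the images of $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&z\\-1/z&0\end{smallmatrix}\right)$. For $z\neq0$ we have
\begin{equation}\label{eq:rankone}
x_\beta(z)=v\,r_\beta(z)\,v,\qquad\text{where $v$ is the image of }\left(\begin{smallmatrix}1&0\\1/z&1\end{smallmatrix}\right).
\end{equation}

\begin{lem}\label{lem:lifts}
\begin{enumerate}
\item We have $\hat f\hat h=\widehat{fh}$ if $f$ or $h$ is constant, if $h=f^{-1}$, if $f,h\in U(K)$, or if $f,h\in G(\BC(z))$ for a single $z\in K$.
\item We have $\hat f\hat h\hat f^{-1}=\widehat{fhf^{-1}}$ in each of the following cases, where $t\in T$ is constant:
\begin{enumerate}
\item $f\in B(K)$ and $h\in tU(K)$;
\item $f\in N(K)$ and $h\in U(K)$;
\item $h=t$ and $f$ centralizes $t$;
\item $f\in N(K)$ and $h=r_\beta(z)$ with $z\in K^*$.
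\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $\kappa(\mathfrak b,\mathfrak u)=0$ and the identity $\kappa(\theta\wedge\theta)=0$ for $\mathfrak g$-valued $1$-forms $\theta$. For (2), put $\theta=f^{-1}df$. Then
\[
(f|h|f^{-1})=\tfrac12\kappa\big(\theta\wedge(dh\,h^{-1}+h^{-1}dh+\Ad_{h^{-1}}\theta)\big).
\]
In (a) and (b), $\theta$ has values in $\mathfrak b$, and the inner sum equals $\theta$ modulo $\mathfrak u$. In (c) the inner sum is $\theta$. In (d), $\theta$ has values in $\mathfrak t$ and the first two terms cancel. The remaining expression $\kappa(\theta\wedge s_\beta\theta)$ vanishes because $s_\beta$ is self-adjoint.
\end{proof}

From now on we regard $U(K)$ as a subgroup of $\hat G$.

\subsection{The $2$-form}
At a point of $\tilde C_i$ write $M_i=xhx^{-1}$, where $xB$ is the flag and $h\in t_iU$. At a point of $C_i$ write $M_i=xhx^{-1}$ with $h=t_i$. In both cases $x$ can be chosen \'etale locally, and by Lemma \ref{lem:lifts} the element $M_i^\sharp=\hat x\hat h\hat x^{-1}$ is independent of the choice. Define a regular $2$-form $\Omega$ on $G^{2g}\times\prod\tilde C_i$ and on $G^{2g}\times\prod C_i$ by
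\begin{equation}\label{eq:Omega}
[\hat a_1,\hat b_1]\cdots[\hat a_g,\hat b_g]\,M_1^\sharp\cdots M_k^\sharp=(\mu,\Omega).
\end{equation}
Where $\mu=1$, the right hand side is central, so it is unchanged when the tuple is conjugated by a variable element of $G$. Thus $\Omega$ descends to $\tilde X$ and to $X$. On $X$ it is the form of \cite{GHJW,AMM}.

Suppose that $\kappa$ is the trace form $\kappa_V$ of a representation $V$, and put $\{f\}=\Tr_V(f^{-1}df)^3$. Then $6\,d(f|h)=\{f\}+\{h\}-\{fh\}$ by \cite[\S3.4]{Me}. Since $\{f^{-1}\}=-\{f\}$, and $\{h\}=0$ for $h\in t_iU$, we obtain
\begin{equation}\label{eq:dOmega}
d\Omega=-\tfrac16\{\mu\}.
\end{equation}
Trace forms span all invariant forms, so $\Omega$ is always closed on $\tilde X$ and $X$.

\section{Divided powers of the symplectic form}\label{sec:divided}
\subsection{The global classes}
In this section, weights are those of Deligne's mixed Hodge structure. The weight estimate in the proof is in the spirit of Shende's computation \cite{Sh}.

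\begin{prop}\label{prop:divided}
Let $\kappa$ be a $\WG$-invariant symmetric $R_0$-valued form on $\Lambda$. There are classes $\omega_s\in H^{2s}(X_\sing,R_0)$, with $\omega_0=1$, such that $\varpi^*\omega_s-[\Omega]^s/s!$ has weight less than $4s$ in $H^{2s}(\tilde X,\BC)$.
\end{prop}
\begin{proof}
For $s>\tilde m$ we can take $\omega_s=0$, so one approximation of the stacks suffices.

\emph{Reduction to trace forms.} The forms for which the statement holds make up an $R_0$-module. Indeed, for a sum of two forms we multiply the series $\sum\omega_s$, and for $c\kappa$ we take $c^s\omega_s$. Put $D=G/[G,G]$. As $|\WG|$ is invertible,
\[
\Lambda=(X_*(D)\otimes R_0)\oplus(X_*(\bar T)\otimes R_0),
\]
and the summands are orthogonal for every invariant form.

If $\kappa$ comes from $D$, then $[\Omega]$ is pulled back from $H^2(D^{2g},R_0)$, and we use the divided powers in the exterior algebra. If $\kappa$ comes from $\bar T$, it is an $R_0$-combination of squares of characters $\lambda$ of $\bar T$. After averaging, it is a combination of the forms $\sum_w(w\lambda)^2$. These are the trace forms of the virtual representations with characters $\sum_we^{w\lambda}$. So we may assume that $\kappa=\kappa_V$ for a representation $V$ of $\bar G$.

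\emph{A virtual bundle.} Put $\CM=\bar G^{2g}\times\prod\CN_i$ and $\tilde\CM=\bar G^{2g}\times\prod\tilde C_i$. The map $\mu$ to $G$ is defined on both, and $\Omega$ is defined on $\tilde\CM$. Let $\CZ\subset\CM$ and $\tilde\CZ\subset\tilde\CM$ be the fibers over $1$. The second is smooth, as in Section \ref{ssec:versions}. A subscript $\bar G$ will denote the approximation of the quotient stack.

The bundle associated with $V$ on $(\bar G)_{\bar G}$ has a tautological automorphism, which is the identity over $1$. It defines a class $\gamma$ in the topological $K$-group $K^{-1}$ of the pair $(\bar G,1)_{\bar G}$. Consider the exact sequence
\[
K^0(\CZ_{\bar G})\xrightarrow{\ \delta\ }K^{-1}(\CM_{\bar G},\CZ_{\bar G})\to K^{-1}(\CM_{\bar G}).
\]
The class of an automorphism is additive under composition. So the image of $\mu^*\gamma$ in the last group is the sum of the classes of the $M_i$. Each $M_i$ has constant characteristic polynomial on $V$. It therefore has a continuous logarithm, and its class is zero. We conclude that $\mu^*\gamma=\delta\xi$ for some $\xi\in K^0(\CZ_{\bar G})$.

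\emph{Its Chern character.} Pull $\xi$ back to $\tilde\CZ_{\bar G}$. Since $\bar G$ is semisimple, $H^*(\bar G,\BQ)$ is generated by classes of degree $2d-1$ and weight $2d$ with $d\geq2$. The cohomology of $B\bar G$ and of $\tilde C_i$ is pure. By the Leray spectral sequence, $H^n_{\bar G}(\bar G,1)$ and $H^n_{\bar G}(\tilde\CM)$ have weights at most $4n/3$. Now use the exact sequence of mixed Hodge structures
\[
H^{2s}_{\bar G}(\tilde\CM)\to H^{2s}_{\bar G}(\tilde\CZ)\xrightarrow{\ \delta\ }H^{2s+1}_{\bar G}(\tilde\CM,\tilde\CZ).
\]
The class $\delta\ch_s(\xi)$ comes from $H^{2s+1}_{\bar G}(\bar G,1)$. For $s\geq2$ we have $\frac43(2s+1)<4s$. By strictness, $\ch_s(\xi)$ has weight less than $4s$.

For $s=1$ we may forget equivariance, because $H^2_{\bar G}(\tilde\CZ,\BC)$ injects into $H^2(\tilde\CZ,\BC)$. The degree three part of $\ch(\mu^*\gamma)$ is represented by $\pm\frac16(2\pi\sqrt{-1})^{-2}\{\mu\}$. By \eqref{eq:dOmega}, this class is $\pm\delta[\Omega]$. After changing the sign of $\xi$ if necessary, $\ch_1(\xi)-[\Omega]$ comes from $H^2(\tilde\CM)$, and so has weight two.

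The identity $c(\xi)=\exp\big(\sum_{s\geq1}(-1)^{s-1}(s-1)!\ch_s(\xi)\big)$ now shows that $c_s(\xi)-[\Omega]^s/s!$ has weight less than $4s$. We take for $\omega_s$ the pullback to $X_\sing$ of the integral class $c_s(\xi)$.
\end{proof}

We return to the perfect form $\kappa$ of the introduction and fix such classes $\omega_s$. Their pullbacks will be denoted by the same letters.

\section{Decomposing the variety with flags}\label{sec:cells}
\subsection{Chains of flags}
Let $Y$ be the variety of solutions of \eqref{eq:relation} in $G^{2g}\times\prod\tilde C_i$ for which the last flag is $B$. Then $\tilde X=[Y/\bar B]$, and $[Y/\bar T]\to\tilde X$ is an affine bundle of rank $\nu$.

A \emph{decorated flag} is a point of $G/U$. The torus $T$ acts on decorated flags on the right. We define $\pos(xU,x'U)$ to be the unique $n\in N$ with $x^{-1}x'\in UnU$. The pairs in position $n$ form one $G$-orbit. Its stabilizer is $U\cap nUn^{-1}$, of dimension $\nu-\ell(n)$, where $\ell$ is the length in $\WG$. Fix representatives $\dot w\in N$ of the elements $w\in\WG$.

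\begin{prop}\label{prop:cells}
The variety $Y$ has a $\bar T$-invariant cell decomposition with the following property. To each cell $Y_\sigma$ there correspond elements $w_i,w_i'\in\WG$, roots $\beta_1,\ldots,\beta_l$ and an element $\tau_0\in T$. Let $S$ be the variety of all $n_i\in T\dot w_i$, $n_i'\in T\dot w_i'$, $y_j\in\BC^*$ with
\begin{equation}\label{eq:S}
r_{\beta_1}(y_1)\cdots r_{\beta_l}(y_l)\,\tau_0\,[n_1,n_1']\cdots[n_g,n_g']\,t_k=1.
\end{equation}
Let $\bar T$ act on $n_i,n_i'$ by conjugation, and on $y_j$ through $\beta_j$. Then there is an equivariant map $Y_\sigma\to S$ such that:
\begin{enumerate}
\item it is a composition of affine bundles of total rank $(2g+k-1)\nu-l/2$;
\item the restriction of $\Omega$ to $Y_\sigma$ is the pullback of
\[
\Omega_S=\big(r_{\beta_1}(y_1)|\cdots|r_{\beta_l}(y_l)|\tau_0|n_1|n_1'|n_1^{-1}|n_1'^{-1}|\cdots|t_k\big).
\]
\end{enumerate}
\end{prop}
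\begin{proof}
\emph{Step 1. The chain.} Start from the decorated flag $U$, and apply the factors of $\prod[a_i,b_i]M_1\cdots M_{k-1}$ from right to left. The equation of $Y$ says that we arrive at $t_k^{-1}U$. At each factor we insert intermediate flags as follows. Let $E$ be the current flag.

For a factor $M_i$, let $E_1$ be the unique decoration of its flag such that $\pos(E,E_1)$ is one of the representatives $\dot w$. Put $E_2=M_iE$. Then
\begin{equation}\label{eq:puncture}
M_i(E,E_1)=(E_2,E_1t_i),
\end{equation}
so the consecutive positions are $\dot w$ and $t_i\dot w^{-1}$.

For a factor $[a,b]=aba^{-1}b^{-1}$, put
\[
E_1=ba^{-1}b^{-1}E,\quad E_2=a^{-1}b^{-1}E,\quad E_3=b^{-1}E,\quad E_4=[a,b]E.
\]
These equations are equivalent to
\begin{equation}\label{eq:handle}
b(E_3,E_2)=(E,E_1),\qquad a(E_2,E_1)=(E_3,E_4).
\end{equation}
So the consecutive positions have the form $n,n',n^{-1},n'^{-1}$. We number the pairs $n,n'$ in order of appearance.

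Decompose $Y$ according to the images of all these positions in $\WG$. Fix a piece, and let $L$ be the sum of the lengths of its positions. Given any chain from $U$ to $t_k^{-1}U$ with positions of the above shape, the points of $Y$ over it are the solutions of \eqref{eq:puncture} and \eqref{eq:handle}. Each of these $2g+k-1$ equations asks for an element of $G$ carrying one pair of flags to another pair in the same position. So the piece is an affine bundle over the variety of chains, of rank $(2g+k-1)\nu-L/2$.

\emph{Step 2. The walk.} This step is Deodhar's decomposition \cite{Deo}, as in \cite[\S5]{Me}. Using a fixed reduced word, write each position as an element of $T$ followed by a product of letters $\dot s_\alpha$, with $\alpha$ simple. The chain refines uniquely to a chain whose steps are these factors. We decompose further by the images in $\WG$ of the elements $p=\pos(U,E)$, for all flags $E$ of the refined chain. Relative positions are semicontinuous for the Bruhat order, so Steps 1 and 2 give a cell decomposition.

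Now choose the $n_i,n_i'$, and build the chain one flag at a time. A step $\tau\in T$ involves no choice and replaces $p$ by $p\tau$. For a step $\dot s=\dot s_\alpha$, write $E=upU$ with $u\in U$. The next flag is $up\,x_\alpha(z)\dot sU$ with $z\in\BC$, and there are three cases.
\begin{itemize}
\item \emph{Up:} $p(\alpha)>0$. For every $z$ the new position is $p\dot s$.
\item \emph{Down:} $p(\alpha)<0$ and $z=0$. The new position is $p\dot s$.
\item \emph{Stay:} $p(\alpha)<0$ and $z\neq0$. In \eqref{eq:rankone} both $pvp^{-1}$ and $\dot s^{-1}v\dot s$ lie in $U$, so the new position is $p\,r_\alpha(z)\dot s$.
\end{itemize}
When $p(\alpha)<0$, the coordinate $z$ is independent of $u$, because the elements of $U\cap p^{-1}Up$ have zero $\alpha$-component. Thus a step up contributes an affine line bundle, a step down contributes nothing, and a stay contributes a direct factor $\BC^*$. If there are $l$ stays, there are $(L-l)/2$ steps up. This gives the rank in (1).

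\emph{Step 3. The equation.} Let the $j$-th stay have root $\alpha_j$ and coordinate $z_j$. Let $q_j\in N$ be the product of the positions of the steps before it. Define $\beta_j$ and $y_j$ by
\[
q_jx_{\alpha_j}(z_j)q_j^{-1}=x_{\beta_j}(y_j),\qquad\text{so that}\qquad q_jr_{\alpha_j}(z_j)q_j^{-1}=r_{\beta_j}(y_j).
\]
The ratio $y_j/z_j$ is an invertible function of the $n_i,n_i'$, so we can use the $y_j$ as coordinates. The product of the positions of all the steps is $\tau_0\prod[n_i,n_i']$, where $\tau_0$ is a product of $\WG$-conjugates of $t_1,\ldots,t_{k-1}$. The final value of $p$ is this product with the $r_{\alpha_j}(z_j)$ inserted. Moving the inserted factors to the left turns the condition $p=t_k^{-1}$ into \eqref{eq:S}.

Changing the decoration of an intermediate flag does not change $q_jx_{\alpha_j}(z_j)q_j^{-1}$. Up to such changes, $\tau\in T$ acts on the chain by $E\mapsto\tau E\tau^{-1}$, and this formula is exact for the flags in \eqref{eq:handle}. Hence $Y_\sigma\to S$ is equivariant.

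\emph{Step 4. The form.} Let $K$ be the function field of a component of $Y_\sigma$. By Lemma \ref{lem:lifts}(2b), every double coset of $U(K)$ in $\hat G$ contains exactly one element lying over $N(K)$. So positions are defined for pairs in $\hat G/U(K)$.

Repeat Step 1 in $\hat G$ with $\hat a_i$, $\hat b_i$ and $M_i^\sharp$. A puncture gives the positions $\hat{\dot w}$ and $\hat t_i\hat{\dot w}^{-1}$. A handle gives $\tilde n,\tilde n',\tilde n^{-1},\tilde n'^{-1}$ for certain lifts of $n,n'$, and $[\tilde n,\tilde n']=[\hat n,\hat n']$. By \eqref{eq:Omega}, the last flag has position $(1,\Omega)\hat t_k^{-1}$ relative to the first.

Steps 2 and 3 use only multiplication in $U$, conjugation by $N$ of elements of $U$ and of the $r_\alpha(z)$, and the identity \eqref{eq:rankone}. By Lemma \ref{lem:lifts}, all these identities hold for the lifts. Therefore
\[
\widehat{r_{\beta_1}(y_1)}\cdots\widehat{r_{\beta_l}(y_l)}\,\hat\tau_0\prod_i[\hat n_i,\hat n_i']=(1,\Omega)\,\hat t_k^{-1},
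\]
which is (2).
\end{proof}

\subsection{The torus of a cell}
\begin{prop}\label{prop:torus}
Suppose $Y_\sigma\neq\varnothing$. Every component of $[S/\bar T]$ has the form $S_0\times B\Gamma$, where $\Gamma$ is a finite group of order invertible in $R_0$ and $S_0$ is a torus with
\[
\dim S_0=2g\dim T+l-2\dim\bar T.
\]
The form $\Omega_S$ descends to a translation invariant form on $S_0$, which is $R_0$-valued and perfect on $X_*(S_0)\otimes R_0$.
\end{prop}
\begin{proof}
Equation \eqref{eq:S} makes $S$ a torsor under the kernel $S'$ of a homomorphism $T^{2g}\times(\BC^*)^l\to T$. The torus $\bar T$ acts through a homomorphism $\bar T\to S'$. Let $\Gamma$ be its kernel. A subtorus of a torus is a direct factor, so the components of $[S/\bar T]$ are of the form $S_0\times B\Gamma$.

The torus $\Gamma^\circ$ acts on each fiber of $Y_\sigma\to S$. The fiber has Euler characteristic one, so there is a fixed point. Since the stabilizers on $Y$ are finite, $\Gamma$ is finite. Let $\WG'\subset\WG$ be generated by the $w_i$, $w_i'$ and $s_{\beta_j}$. The preimage of $\Gamma$ in $T$ is the subgroup of $T^{\WG'}$ on which all $\beta_j$ are trivial. It has finite index, because $\beta_j^2=1$ on $T^{\WG'}$. Hence $(T^{\WG'})^\circ$ is central in $G$. The norm $\tau\mapsto\prod_{w\in\WG'}w(\tau)$ maps $T$ into $(T^{\WG'})^\circ$, so $\Gamma$ is killed by $|\WG'|$.

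Let $\Sigma$ be the closed oriented orbifold of genus $g$ with $l$ cone points of order two. Its fundamental group is
\[
\Pi=\Big\langle\gamma_j,\mathsf a_i,\mathsf b_i:\ \gamma_j^2=1,\ \gamma_1\cdots\gamma_l\prod[\mathsf a_i,\mathsf b_i]=1\Big\rangle.
\]
By \eqref{eq:S} it acts on $\Lambda$, with the generators acting by $s_{\beta_j},w_i,w_i'$. Evaluate $df\,f^{-1}$, for $f=r_{\beta_j}(y_j),n_i,n_i'$, on a cocharacter $u$ of $S'$. The resulting values on the generators define a cocycle of $\Pi$, which we also call $u$. For a cocycle, the relation $\gamma_j^2=1$ says that $u(\gamma_j)$ lies in the $(-1)$-eigenspace of $s_{\beta_j}$. As $2$ is invertible, this eigenspace is $R_0\beta_j^\vee$. Therefore $X_*(S')\otimes R_0=Z^1(\Pi,\Lambda)$. The action of $T$ produces the coboundaries, so
\[
X_*(S_0)\otimes R_0=H^1(\Sigma,\Lambda)/\text{torsion}.
\]

Let $f_1,\ldots,f_n$ be the letters of the long relation in $\Pi$. The constants $\tau_0$ and $t_k$ act trivially on $\Lambda$, and the definition of $\Omega_S$ becomes
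\[
\Omega_S(u,v)=\tfrac12\Big\langle u\cup v-v\cup u,\ \sum_i[f_1\cdots f_{i-1}|f_i]\Big\rangle,
\]
where $(u\cup v)[f|h]=\kappa(u(f),f\,v(h))$. Subtract from this bar chain the terms $[\mathsf a_i|\mathsf a_i^{-1}]$, $[\mathsf b_i|\mathsf b_i^{-1}]$ and $\frac12[\gamma_j|\gamma_j]$. The result is a cycle representing the fundamental class of $\Sigma$. The subtracted terms contribute nothing, because $(u\cup v)[f|f^{-1}]=-\kappa(u(f),v(f))$ is symmetric. Thus $\Omega_S$ is the cup product on $H^1(\Sigma,\Lambda)$.

The form $\kappa$ is perfect, and the orders of the cone points are invertible. Poincar\'e duality for $\Sigma$ over $R_0$ therefore shows that the cup product is perfect modulo torsion. Finally, $H^0(\Sigma,\Lambda)$ and $H^2(\Sigma,\Lambda)$ have rank $\dim T-\dim\bar T$, and the Euler characteristic is $(2-2g)\dim T-l$. This gives $\dim S_0$.
\end{proof}

\begin{thm}\label{thm:flags}
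For all $q$ and all $R_0$-algebras $R$, the sum $\bigoplus_d\Gr^W_{2d}H^{d+q}(\tilde X,R)$, graded by $d-\tilde m$, is an $\SL_2$-module with $\ee_s=\omega_s$. For $R=\BQ$ the filtration $W$ is Deligne's weight filtration.
\end{thm}
\begin{proof}
We may replace $\tilde X$ by $[Y/\bar T]$, which has dimension $2\tilde m+\nu$. We check the conditions of Proposition \ref{prop:glue} with $n=\tilde m$. Condition (1) follows from Propositions \ref{prop:cells} and \ref{prop:torus} and Section \ref{ssec:coniveau}.

Put $2r=\dim S_0$ and $b=(2g+k-1)\nu-l/2$. By \eqref{eq:mtilde} we have $r+b=\tilde m+\nu$. So the cell has codimension $2\tilde m+\nu-2r-b=\tilde m-r$, which is (2).

The group $H^{2s}(S_0,R_0)$ is torsion-free, and its complexification is pure of weight $4s$. By Proposition \ref{prop:divided}, $\omega_s$ restricts to $[\Omega_S]^s/s!$. This is (3).
\end{proof}

\section{Removing the flags}
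\subsection{Semisimple classes}
In \cite{Me} the flags are removed by means of a monodromy action of the Weyl group. We use a pair of Gysin maps instead; a similar pair appears in \cite{Su}.

\begin{proof}[Proof of Theorem \ref{thm:SL2}]
Let $X'=\varpi^{-1}(X)$ with its reduced structure, and consider the maps $\iota:X'\to\tilde X$ and $\pi:X'\to X$. Put $e=\tilde m-m$.

Let $G_i$ be the centralizer of $t_i$. The semisimple elements of $t_iU$ form the closed $U$-orbit of $t_i$, whose normal space at $t_i$ is $\mathfrak u\cap\mathfrak g_i$. So the semisimple locus of $\tilde C_i$ is $G/(B\cap G_i)$, and its normal bundle is its relative cotangent bundle over $C_i=G/G_i$. The fiber $G_i/(B\cap G_i)$ is a union of flag varieties. Its Euler characteristic is the order of the stabilizer $\WG_i$ of $t_i$ in $\WG$.

By base change along \eqref{eq:smooth}, the map $\pi$ is smooth and proper of relative dimension $e$, and $\iota$ is a closed embedding with normal bundle $T_\pi^*$. Consider
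\[
H^j(X,R)\xrightarrow{\ \iota_*\pi^*\ }H^{j+2e}(\tilde X,R)\xrightarrow{\ \pi_*\iota^*\ }H^j(X,R).
\]
By the self-intersection formula, the composition is multiplication by the unit $(-1)^e\prod_i|\WG_i|$. Pullbacks preserve the coniveau filtration. The map $\iota_*$ raises the codimension of supports by $e$, and $\pi_*$ lowers it by at most $e$. So the first arrow sends $W_{2d}$ to $W_{2d+2e}$, and the second sends $W_{2d+2e}$ to $W_{2d}$. Both commute with the $\omega_s$, since these classes come from $X_\sing$.

Consequently the sum in Theorem \ref{thm:SL2} is a direct summand, as a divided module, of the sum in Theorem \ref{thm:flags} with $q+e$ in place of $q$. By Lemma \ref{lem:category} it is an $\SL_2$-module.

Over $\BQ$ both arrows are morphisms of mixed Hodge structures up to the Tate twist by $e$, so $W$ is Deligne's filtration on $X$. Finally, $\pi^*\Omega=\iota^*\Omega$ by construction, and $\pi^*$ is injective and strict. Hence $\omega_s$ has the asserted image in $\Gr^W_{4s}H^{2s}(X,\BC)$.
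\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
We have $\Gr^W_{2d}H^{d+q}=0$ for $d<q$. By symmetry, the $\SL_2$-module with index $q$ has weights in $[-n,n]$ with $n=m-q$. The source of \eqref{eq:CHL} is the space of weight $-i$ in the module with $q=j-m+i$. For this module $(n+i)/2=m-j/2$, so Lemma \ref{lem:HL}(1) gives the first assertion.

If $j<0$, both sides of \eqref{eq:CHL} vanish by curious Poincar\'e duality. So all the maps are bijective when $m!$ is invertible. Conversely, by Lemma \ref{lem:HL}(2), the map for $i=m$, $j=0$ is $m!$ times an isomorphism. Its source $H^0(X,R)$ is free of positive rank, so bijectivity forces $m!\in R^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
We use Deligne's splitting, as in \cite[\S2.5]{Me}. Let $R=R_0[1/m!]$ and $F_a=W_{2m+2a}H^*(X,R)$. For $i\geq0$ put
\[
Q_i=\{x\in F_{-i}:\ \omega^ax\in F_{a-1}\text{ for all }a>i\}.
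\]
By Theorem \ref{thm:HL}, $Q_i$ injects into the kernel of $\omega^{i+1}$ on $\Gr^F_{-i}$. To see that it surjects, lift an element of the kernel to $x\in F_{-i}$. For $a=i+1,i+2,\ldots$ in turn we have $\omega^ax\in F_a$, and subtracting an element of $F_{-a}$ from $x$ achieves $\omega^ax\in F_{a-1}$ without disturbing the earlier conditions.

The Lefschetz decomposition of $\Gr^F$ now shows that the submodules $\omega^bQ_i$, $0\leq b\leq i$, split the filtration. After tensoring with $\BQ$ they split Deligne's filtration. Therefore $\Gr^W\mathsf L^j$ is $\Gr^WH^j(X,R)$ modulo torsion, and Theorem \ref{thm:HL} applies.
\end{proof}

\subsection{Arbitrary conjugacy classes}
\begin{proof}[Proof of Theorem \ref{thm:IH}]
We use the following fact from modular Springer theory. If the order of the Weyl group is invertible in $\BF$, the Springer sheaf of a connected reductive group contains $IC(\bar O,\BF)$ as a direct summand for every unipotent class $O$. Indeed, its Fourier transform is the intermediate extension of the local system given by the regular representation of the Weyl group \cite{AHJR}, so it is semisimple. It has $IC(\bar O,\BF)$ as a composition factor by reduction from characteristic zero.

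The map $\tilde C_i\to\CN_i$ is induced from the Springer resolution of $G_i^\circ$, followed by a finite \'etale map of degree $|G_i/G_i^\circ|$. This degree divides $|\WG|$. So the map is semismall, and the intersection complex of the closure of $C_i$ is an equivariant summand of the shifted direct image of $\BF$. By smooth base change along \eqref{eq:smooth}, $\varpi$ is semismall and the perverse sheaf $IC(X,\BF)$ is a summand of $R\varpi_*\BF[2\tilde m]$. With $e=\tilde m-m$, this gives a split embedding $IH^j(X,\BF)\subset H^{j+2e}(\tilde X,\BF)$. Define
\[
W_{2d}IH^j(X,\BF)=IH^j(X,\BF)\cap W_{2d+2e}H^{j+2e}(\tilde X,\BF).
\]

Because $\varpi$ is semismall, the endomorphisms of $R\varpi_*\BF$ are spanned by the classes of the components of $\tilde X\times_{X_\sing}\tilde X$ of dimension $2\tilde m$ \cite[\S\S8.6, 8.9]{CG}. Such a component acts on cohomology by pullback to a resolution, followed by proper pushforward between spaces of equal dimension. So every endomorphism preserves $W$. It follows that the filtration on $IH$ is independent of the split embedding, and that the projection onto $IH$ is filtered.

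For semisimple classes we can use the embedding $\iota_*\pi^*$, and we recover \eqref{eq:W}. For $\BF=\BQ$ we can use an embedding of Hodge modules, and we recover the weight filtration by Theorem \ref{thm:flags}.

Morphisms of complexes on $X_\sing$ commute with the $\omega_s$. So the associated graded of $IH^*(X,\BF)$ is a summand of the $\SL_2$-modules of Theorem \ref{thm:flags}. The vanishing for $d<q$ is inherited from $\tilde X$, and the Lefschetz property follows as in the proof of Theorem \ref{thm:HL}.
\end{proof}

\subsection{Small primes}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The group $\WG$ has a faithful rational representation of dimension $\dim\bar T$, so the prime factors of its order are at most $\dim\bar T+1$. If $g\geq2$, then $m\geq2\dim G-\dim\bar G\geq\max(2,\dim\bar T+1)$. So the first hypothesis implies the second. If $p>m$, then $\BF$ is an $R_0[1/m!]$-algebra and Theorem \ref{thm:HL} applies.

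Let $p\leq m$, and let $\eta\in H^2(X,\BF)$ be any class. By the Merkurjev--Suslin theorem \cite{MeSu}, at each generic point of an approximation of $X$ the class $\eta$ is an $\BF$-linear combination of products of two Kummer classes. These products commute, and they have square zero because $-1$ is a square. So $\eta^p$ vanishes at the generic points. Hence $\eta^m=0$ in $\Gr^W_{4m}H^{2m}(X,\BF)$, and \eqref{eq:CHL} is not injective for $i=m$, $j=0$.
\end{proof}

\begin{example}\label{ex:PGL}
Let $G=\PGL_p$, $g=k=1$ and $t_1=\diag(\lambda,1,\ldots,1)$, where $\lambda$ is not a root of unity. This is generic, and $m=p-1$. Let $b$ be the cyclic permutation matrix. The map $a\mapsto[a,b]$ is surjective on $T$, so there is $a\in T$ with $[a,b]\,t_1=1$. This point of $X$ is fixed by $\diag(1,\zeta,\ldots,\zeta^{p-1})$, where $\zeta$ is a primitive $p$-th root of unity.

On the resulting $B(\BZ/p)$ the adjoint bundle has total Chern class $(1-u^{p-1})^p$ modulo $p$, where $u$ is the degree two generator. So $H^j(X,\BF_p)\neq0$ for arbitrarily large $j$. Curious Poincar\'e duality would give $\Gr^W_{2d}=0$ for $d>2m$, and hence $H^j=0$ for $j>4m$. Thus both duality and the Lefschetz property fail for the stack $X$ over $\BF_p$, although $p>m$.
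\end{example}

\end{document}
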